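\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\Mn}{\mathbb M_n}
\newcommand{\N}{\mathrm N}
\newcommand{\E}{\mathrm E}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Bernstein--von Mises Theorems for Multivariate Medians:\\ Exact Conditions and Total Variation Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the posterior distribution of the multivariate $\ell_1$-median under a Dirichlet process prior. Bhattacharya and Ghosal proved a Bernstein--von Mises theorem for it in the weak topology, for $\ell_p$-norms with integer $p\ge2$ and distributions with a locally bounded density. We give a necessary and sufficient condition for such a theorem. It covers every norm, every rate, and every distribution with a nonsingular score covariance. For the $\ell_p$-norms with $1<p<\infty$, weak convergence of the posterior to a normal law implies convergence in total variation. For $1<p\le 2$, the condition at the rate $n^{-1/2}$ is the finiteness of one explicit moment. For general norms we characterize convergence in total variation, and we compute the limiting distance when the density is regular. The main tool is a finite-sample bound. For every data set with nondegenerate scores, the posterior is within $O(n^{-\kappa})$ in total variation of the law of a sample geometric quantile at a Gaussian index, where $\kappa=\min\{1/4,(p-1)/(2p)\}$. For each $p$, planar examples show that this exponent is optimal.

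\medskip\noindent\emph{Keywords:} Bayesian bootstrap, Dirichlet process, geometric quantile, Monge--Amp\`ere measure, multivariate median, total variation.
\end{abstract}

\section{Introduction}

Every norm $\|\cdot\|$ on $\R^k$, $k\ge2$, defines a multivariate median. The $\ell_1$-median of a distribution $P$, and that of a sample $X_1,\dots,X_n$ with empirical measure $\Pn$, are
\[
\theta(P)=\argmin_\theta P\big(\|X-\theta\|-\|X\|\big),\qquad \hat\theta_n=\theta(\Pn).
\]
The usual choices are the $\ell_p$-norms, with $p=2$ giving the spatial median and $p=1$ the coordinatewise median. Kemperman \cite{Kem} studied existence and uniqueness. Chaudhuri \cite{Cha} and Koltchinskii \cite{Kol} obtained multivariate quantiles by adding a linear term to the criterion.

Bhattacharya and Ghosal \cite{BG} put a Dirichlet process prior on $P$. Their main result (Theorem 3.1 of the arXiv version, to which we refer throughout) assumes that $p\ge2$ is an integer and that the true distribution $P_0$ has a unique median $\theta_0$ and a density bounded on compact sets. It states that $\sqrt n(\hat\theta_n-\theta_0)$ is asymptotically normal, and that the posterior law of $\sqrt n(\theta(P)-\hat\theta_n)$ converges weakly, in probability, to the same limit. For $k=2$ it asserts this for all $1<p<\infty$.

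These assumptions can be relaxed by the theory of convex $M$-estimators. Haberman \cite{Hab}, Niemiro \cite{Nie} and Hjort and Pollard \cite{HP} showed that a quadratic expansion of the population criterion suffices for asymptotic normality; see Brunel \cite{Bru} for a recent extension. Bose and Chatterjee \cite{BC} treated weighted bootstraps of such estimators. Romon \cite{Rom} extended the central limit theorem for the spatial median to Hilbert spaces. For smooth losses, asymptotic normality of the Bayesian bootstrap goes back to Newton and Raftery \cite{NR}; see also Lyddon, Holmes and Walker \cite{LHW}. Rosa \cite{Ros} recently obtained non-asymptotic Bernstein--von Mises bounds in the bounded Lipschitz metric for smooth functionals in other semiparametric models.

All of this gives sufficient conditions for weak convergence. In one dimension, the possible limits of sample quantiles and of their bootstrap versions were described by Smirnov \cite{Smi} and Knight \cite{Kni}, but we know of no converse in higher dimensions. Moreover, the classical Bernstein--von Mises theorem holds in total variation and therefore applies to credible sets of any shape. We know of no such result for the posterior of a multivariate median. It cannot be taken for granted, since it fails for the coordinatewise median.

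In this paper we first show that the central limit theorem for $\hat\theta_n$, the Bernstein--von Mises theorem and a local quadratic condition on $P_0$ are equivalent, for any norm and any rate. The sufficiency of the condition for weak convergence follows the known convexity argument; the converse is new. For $1<p<\infty$ these statements are also equivalent to convergence in total variation. Under the assumptions of \cite{BG} we obtain almost sure convergence in total variation for every real $p\ge2$. Our criterion also shows that the assertion of \cite{BG} for $k=2$ and $p<2$ needs an additional hypothesis.

We then describe the posterior whether or not it is close to a normal law. It is close in total variation to the law of a sample quantile whose index is Gaussian. For $1<p<\infty$ the error has a bound of optimal order that needs no model for the data.

Section 2 fixes the notation, and Section 3 states the results for the median. Section 4 extends them to the affine-equivariant median and to quantiles. Section 5 contains examples, and Section 6 the proofs.

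\section{Background and Preliminaries}

We write $|\cdot|$ for the Euclidean norm of a vector or a matrix and for the total mass of a measure. The density of $\N_k(0,S)$ is $\phi_S$, weak convergence is denoted by $\rightsquigarrow$, and $\TV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$. The norm defining the median is written $\rho$ when it is differentiated. Its dual norm is $\|\cdot\|_*$ and its Lipschitz constant is $L$. Put
\[
m_x(\theta)=\|\theta-x\|-\|x\|,\qquad M(\theta)=P_0m_X(\theta),\qquad \Mn(\theta)=\Pn m_X(\theta).
\]
These functions are convex, $L$-Lipschitz and coercive. For $\|u\|_*<1$, the sample quantile $\hat Q_n(u)$ minimizes $\Mn(\theta)-\ip u\theta$. For other $u$ we set $\hat Q_n(u)=\hat\theta_n$. If a minimizer is not unique, any measurable choice may be used.

The Bayesian model is $X_1,\dots,X_n\mid P\overset{\rm iid}\sim P$ with $P\sim\mathrm{DP}(\alpha)$, where $\alpha$ is a finite measure. The posterior is $\mathrm{DP}(\alpha+n\Pn)$. It is the law of the normalization of
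\begin{equation}\label{gamma}
\sum_{i=1}^nG_i\delta_{X_i}+\Gamma,
\end{equation}
where the $G_i$ are standard exponential variables and $\Gamma$ is a gamma process with $\E\Gamma=\alpha$, all independent of each other and of the data \cite[Chapter 4]{GV}. We allow $\alpha=0$, which gives the Bayesian bootstrap. The posterior law of $\theta(P)$ is denoted by $\Pi_n$. In asymptotic statements $\alpha$ is fixed and the $X_i$ are independent with law $P_0$.

Let $\theta_0$ be a median of $P_0$. Since $0\in\partial M(\theta_0)$, there is a measurable score function $\psi$ with $\psi(x)\in\partial m_x(\theta_0)$ and $P_0\psi=0$ \cite[Theorem 1]{Str}. It equals $\nabla\rho(\theta_0-x)$ wherever this gradient exists. We fix such a $\psi$ and put
\[
\Sigma_0=P_0\psi\psi^T,\qquad \dot\Psi_0=P_0\nabla^2\rho(\theta_0-X),
\]
the latter when it exists. For $p=2$, the matrix $\Sigma_0$ is nonsingular exactly when $P_0$ is not concentrated on a hyperplane. For $1<p<\infty$ it is nonsingular whenever $P_0$ has a density, because the set $\{y:\ip v{\nabla\rho(y)}=0\}$ meets each line parallel to $v$ at most once.

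\section{Bernstein--von Mises theorem for the $\ell_1$-median}

\begin{theorem}\label{main}
Let the norm and $P_0$ be arbitrary, with $\Sigma_0$ nonsingular. Let $r_n>0$, let $H$ be positive definite, and put $V=H^{-1}\Sigma_0H^{-1}$. The following are equivalent.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\sqrt n\,r_n^{-1}\{M(\theta_0+r_nh)-M(\theta_0)\}\to\frac12h^THh$ for every $h\in\R^k$.
\item $r_n^{-1}(\hat\theta_n-\theta_0)\rightsquigarrow\N_k(0,V)$.
\item Given the data, $r_n^{-1}(\theta(P)-\hat\theta_n)\rightsquigarrow\N_k(0,V)$ in $P_0$-probability.
\item Statement {\upshape(iii)} holds with some statistics $T_n$ in place of $\hat\theta_n$.
\end{enumerate}
For the $\ell_p$-norm with $1<p<\infty$, they are also equivalent to
\begin{enumerate}[label={\upshape(\roman*)},start=5]
\item $\TV\big(\Pi_n,\N_k(\hat\theta_n,r_n^2V)\big)\to0$ in $P_0$-probability.
\end{enumerate}
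If $M$ is of class $C^2$ near $\theta_0$, $\nabla^2M(\theta_0)=H$ and $r_n=n^{-1/2}$, then the convergence in {\upshape(iii)}, and for these $\ell_p$-norms in {\upshape(v)}, holds almost surely.
\end{theorem}

Every positive definite $V$ arises from exactly one $H$, so all nondegenerate normal limits are covered. For $r_n=n^{-1/2}$, condition (i) says that $M(\theta_0+t)-M(\theta_0)=\frac12t^THt+o(|t|^2)$. Section 5 shows that other rates occur and that (v) can fail when $\Sigma_0$ is singular.

To make the condition explicit for the $\ell_p$-norm, define
\[
W(y)=\|y\|_p^{1-p}\sum_{j=1}^k|y_j|^{p-2}.
\]
Here $W(y)=\infty$ if $y=0$, or if $p<2$ and some $y_j=0$. For $p\ge2$, $W(y)$ lies between two positive multiples of $1/|y|$.

\begin{corollary}\label{explicit}
Consider the $\ell_p$-norm with $1<p<\infty$. Let $r_n=n^{-1/2}$ and let $\Sigma_0$ be nonsingular.
\begin{enumerate}[label={\upshape(\alph*)}]
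\item If $P_0W(X-\theta_0)<\infty$ and $\dot\Psi_0$ is nonsingular, then {\upshape(i)--(v)} hold with $H=\dot\Psi_0$.
\item If $p\le2$, then {\upshape(i)--(v)} hold for some $H$ if and only if $P_0W(X-\theta_0)<\infty$.
\item Suppose that $P_0$ has a density which is bounded near $\theta_0$. If $p<2$, suppose also that each marginal density is bounded near the corresponding coordinate of $\theta_0$. Then $\dot\Psi_0$ is nonsingular and
\[
\TV\big(\Pi_n,\N_k(\hat\theta_n,n^{-1}\dot\Psi_0^{-1}\Sigma_0\dot\Psi_0^{-1})\big)\to0\quad\text{almost surely}.
\]
\end{enumerate}
\end{corollary}

Thus, for the spatial median of a distribution not concentrated on a hyperplane, the Bernstein--von Mises theorem holds at the rate $n^{-1/2}$ if and only if $P_0|X-\theta_0|^{-1}<\infty$. Parts (a) and (c) contain and strengthen the theorem of \cite{BG} for $p\ge2$. For $p>2$ we claim only sufficiency of the moment condition; the exact criterion is (i).

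\subsection{Approximating the posterior by a randomized quantile}

For a covariance matrix $\Sigma$, let $\Lambda_{n,\Sigma}$ be the law, given the data, of
\[
\hat Q_n(Z/\sqrt n),\qquad Z\sim\N_k(0,\Sigma).
\]
For the $\ell_p$-norm, put $\hat s_i=\nabla\rho(\hat\theta_n-X_i)$ if $X_i\ne\hat\theta_n$. Observations equal to $\hat\theta_n$, if any, receive the common score that makes $\sum_i\hat s_i=0$. Let $\hat\Sigma_n=n^{-1}\sum_i\hat s_i\hat s_i^T$.

\begin{theorem}\label{quant}
\leavevmode
\begin{enumerate}[label={\upshape(\alph*)}]
\item Consider the $\ell_p$-norm with $1<p<\infty$, and put $\kappa=\min\{1/4,(p-1)/(2p)\}$. For each $\lambda>0$ there is $C=C(k,p,\lambda)$ such that, for every $\alpha$ and every data set with $\hat\Sigma_n\succeq\lambda I$,
\begin{equation}\label{finite}
\TV(\Pi_n,\Lambda_{n,\hat\Sigma_n})\le C\big(n^{-\kappa}+|\alpha|\,n^{-1/2}\big).
\end{equation}
For $k=2$, any $p$ and any fixed $\alpha$, there are $c>0$ and arbitrarily large data sets with $\hat\Sigma_n\succeq I/5$ for which the left side exceeds $cn^{-\kappa}$.
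\item Let the norm be arbitrary and $\Sigma_0$ nonsingular. Suppose that
\begin{enumerate}[label={\upshape C\arabic*.}]
\item the median of $P_0$ is unique;
\item $\rho$ is differentiable at $\theta_0-x$ for $P_0$-almost every $x\neq\theta_0$.
\end{enumerate}
Then $\TV(\Pi_n,\Lambda_{n,\Sigma_0})\to0$ almost surely. Both conditions follow from {\upshape(i)}. For the $\ell_p$-norm with $1<p<\infty$ they hold automatically, and $\hat\Sigma_n\to\Sigma_0$ almost surely.
\item If $\Sigma_0$ is nonsingular and {\upshape(i)} holds with $r_n=n^{-1/2}$, then $\TV(\Pi_n,\Lambda_{n,\Sigma_0})=O_{P_0}(n^{-1/2})$, for any norm.
\end{enumerate}
\end{theorem}

The theorem yields valid credible sets even when no normal limit exists. Let $1<p<\infty$, let $P_0$ be atomless and let $\Sigma_0$ be nonsingular. Put $\Psi_n(\theta)=\Pn\nabla\rho(\theta-X)$, with $\nabla\rho(0)=0$, and consider the region obtained by inverting the multivariate sign test,
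\begin{equation}\label{region}
\mathcal C_n=\{\theta:n\Psi_n(\theta)^T\hat\Sigma_n^{-1}\Psi_n(\theta)\le\chi^2_{k,1-\beta}\}.
\end{equation}
Its coverage tends to $1-\beta$ by the central limit theorem. The observations are distinct, so $|\Psi_n(\hat Q_n(u))-u|\le L/n$ for $\|u\|_*<1$. Part (b) therefore gives $\Pi_n(\mathcal C_n)\to1-\beta$ almost surely.

\subsection{Total variation for general norms}

The distributional Hessian $D^2f$ of a convex function is a measure with positive semidefinite values. We write $\nabla^2f$ for the density of its absolutely continuous part. This agrees almost everywhere with the pointwise Hessian of Alexandrov.

\begin{theorem}\label{norms}
Let the norm be arbitrary.
\begin{enumerate}[label={\upshape(\alph*)}]
\item In the setting of Theorem \ref{main}, statement {\upshape(v)} holds if and only if {\upshape(i)} holds and the functions $h\mapsto\sqrt n\,r_n\nabla^2\Mn(\theta_0+r_nh)$ converge to $H$ in measure on bounded sets, in $P_0$-probability.
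\item Let $P_0$ have a continuous density $p_0$ with $p_0(\theta_0)>0$ and $p_0(x)\le C(1+|x|)^{-k}$. Then {\upshape(i)--(iv)} hold with $r_n=n^{-1/2}$ and $H=\int p_0(\theta_0-y)\,D^2\rho(dy)$, and
\[
\TV\big(\Pi_n,\N_k(\hat\theta_n,n^{-1}V)\big)\to1-\frac{\det\dot\Psi_0}{\det H}\quad\text{in $P_0$-probability}.
\]
\end{enumerate}
\end{theorem}

By homogeneity of $\rho$, the limit in (b) is zero exactly when $D^2\rho$ is absolutely continuous. It equals one for polyhedral norms. Hence the range $1<p<\infty$ for (v) cannot be extended to either endpoint.

\section{Affine-equivariant median and multivariate quantiles}

The transformation--retransformation median of Chakraborty, Chaudhuri and Oja \cite{CCO} uses an invertible matrix $A$ formed from $k+1$ observations. One computes the median of the remaining points $A^{-1}X_j$ and multiplies it by $A$. Following \cite{BG}, fix the $k+1$ indices in advance and put the prior on the law of $A^{-1}X$. Given the selected observations, the transformed ones are independent and identically distributed, and multiplication by $A$ preserves total variation. So Theorem \ref{main} and Corollary \ref{explicit}, applied to the law of $A^{-1}X$, carry over conditionally with limiting covariance $AVA^T$.

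For quantiles, fix $u_1,\dots,u_J$ with $\|u_l\|_*<1$. The vector $(Q_P(u_1),\dots,Q_P(u_J))$ minimizes $Pm_X$ on $\R^{kJ}$, where now
\begin{equation}\label{joint}
m_x(\xi_1,\dots,\xi_J)=\sum_{l=1}^J\{\|\xi_l-x\|-\|x\|-\ip{u_l}{\xi_l}\}.
\end{equation}

\begin{theorem}\label{jointthm}
Define $M$, $\theta(P)$, $\hat\theta_n$ and $\Sigma_0$ from the loss \eqref{joint}, and suppose that $\Sigma_0$ is nonsingular. Then Theorem \ref{main} holds in $\R^{kJ}$ for the joint posterior of the $J$ quantiles.
\end{theorem}

\section{Examples}

\paragraph{Three regimes for the spatial median.}
Let $p=2$ and $X=YU$, where $U$ is uniform on the unit sphere and $Y$ is an independent standard gamma variable with shape $\gamma$. Then $\theta_0=0$, $\Sigma_0=I/k$ and $M(\theta)=\E\,Y\chi(|\theta|/Y)$, where $\chi(t)=\E|te_1-U|-1$. We have $0\le\chi(t)\le\min(t,t^2/2)$, and $\chi(t)\sim(k-1)t^2/(2k)$ as $t\to0$.

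For $\gamma>1$, Corollary \ref{explicit}(b) gives the rate $n^{-1/2}$, although the density is unbounded when $\gamma<k$. For $\gamma=1$, we get $M(\theta)\sim\frac{k-1}{2k}|\theta|^2\log(1/|\theta|)$. Hence (i)--(v) hold with $r_n=(\sqrt n\log n)^{-1}$ and $V=4k(k-1)^{-2}I$. For $\gamma<1$, we get $M(\theta)\sim c|\theta|^{1+\gamma}$, so no rate and no centering give a nondegenerate normal limit. The region \eqref{region} is valid in all three cases.

\paragraph{A locally bounded density does not suffice for $p<2$.}
Let $k=2$ and $X=(e^{-Y^4}Y',Y)$, with $Y,Y'$ independent standard normal variables. The density is smooth, positive and symmetric, and the unique median is $0$. On $\{|Y'|\le1\}$,
\[
W(X)\ge e^{(2-p)Y^4}(1+|Y|)^{1-p},
\]
so $P_0W(X)=\infty$. Thus $\dot\Psi_0$ has infinite trace by \eqref{trace} below, and there is no nondegenerate normal limit at the rate $n^{-1/2}$. The statement for $k=2$ in \cite[Theorem 3.1]{BG} therefore needs the moment condition of Corollary \ref{explicit}(b) when $p<2$.

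\paragraph{Singular score covariance.}
Let $p=2$ and $k=3$. Let $P_0$ be standard normal on the plane $x_3=0$, and let $\alpha\neq0$ be concentrated on $\{x_3>0\}$. Condition (i) holds at the rate $n^{-1/2}$, by the proof of Corollary \ref{explicit}(a). The normal approximation is atomless and is carried by the plane. At a point of the plane other than an observation, the posterior criterion has a negative derivative in the direction $e_3$. So $\theta(P)$ lies in the plane only if it is an observation, and the distance in (v) equals one.

\paragraph{An intermediate limit.}
Let $k=2$, $P_0=\N_2(0,I)$ and $\|y\|=\|y\|_1+\|y\|_2$. Then $\dot\Psi_0=\sqrt{\pi/8}\,I$ and $H=\dot\Psi_0+\sqrt{2/\pi}\,I$. The distance in (v) tends to $1-\pi^2/(\pi+4)^2$.

\section{Proof}

\subsection{Technical preliminaries}

We use the following published facts.
\begin{enumerate}[label={(F\arabic*)}]
\item Every sequence of convex functions $f_n$ has an epi-convergent subsequence, whose limit $F$ is convex and lower semicontinuous. If $F$ is finite, then epi-convergence, pointwise convergence and locally uniform convergence to $F$ coincide. If $F$ is proper, $y_n\in\partial f_n(h_n)$ and $(y_n,h_n)\to(y,h)$, then $y\in\partial F(h)$. See \cite[Theorems 7.6, 7.17 and 12.35]{RW}.
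\item For a finite convex function $f$, the absolutely continuous part of the Monge--Amp\`ere measure $A\mapsto\mathrm{Leb}(\partial f(A))$ has density $\det\nabla^2f$. See \cite[Section 4]{McC}.
\item Let $q=p/(p-1)$ and $\bar q=\max(2,q)$. There is $c>0$ such that $2-\|s+s'\|_q\ge c|s-s'|^{\bar q}$ whenever $\|s\|_q,\|s'\|_q\le1$. See \cite{Han}. Note that $\kappa=1/(2\bar q)$.
\end{enumerate}

Whenever $P_0$ is involved, we translate so that $\theta_0=0$. Put $R_x(\theta)=m_x(\theta)-\ip{\psi(x)}\theta$, so that $0\le R_x(\theta)\le2L|\theta|$. Define $F_H(h)=\frac12h^THh$ and
\begin{gather*}
F_n(h)=\frac{\sqrt n}{r_n}P_0R_X(r_nh),\qquad \hat F_n(h)=\frac{\sqrt n}{r_n}\Pn R_X(r_nh),\\
\tilde F_n(h)=\frac1{\sqrt n\,r_n}\Big\{\sum_iG_iR_{X_i}(r_nh)+\int R_x(r_nh)\,\Gamma(dx)\Big\},\\
Z_n=-\sqrt n\,\Pn\psi,\qquad Z_n'=-n^{-1/2}\Big\{\sum_i(G_i-1)\psi(X_i)+\Gamma\psi\Big\}.
\end{gather*}
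Condition (i) says that $F_n\to F_H$. With $\hat h_n=\hat\theta_n/r_n$ and $\tilde h_n=\theta(P)/r_n$, the representation \eqref{gamma} gives
\begin{equation}\label{foc}
Z_n\in\partial\hat F_n(\hat h_n),\qquad Z_n+Z_n'\in\partial\tilde F_n(\tilde h_n).
\end{equation}
We have $Z_n\rightsquigarrow\N_k(0,\Sigma_0)$. By Lindeberg's theorem, the conditional law of $Z_n'$ has the same limit for almost every data sequence.

\begin{lemma}\label{conc}
For any positive sequence $r_n$, almost surely and for all large $n$,
\[
\max\{|\hat F_n-F_n|,|\tilde F_n-F_n|\}\le n^{-1/5}(1+F_n)\quad\text{on }\{|h|\le\log^2n\}.
\]
\end{lemma}

\begin{proof}
Fix $h$ in this ball. The variables $Y_i=n^{-1/2}r_n^{-1}R_{X_i}(r_nh)$ lie in $[0,b]$, where $b=2Ln^{-1/2}\log^2n$, and their means sum to $F_n(h)$. For $j\ge2$,
\[
\sum_i\E Y_i^j\le\sum_i\E(G_iY_i)^j\le j!\,b^{j-1}F_n(h).
\]
By Bernstein's inequality, each of $\sum Y_i$ and $\sum G_iY_i$ deviates from $F_n(h)$ by more than $\frac12n^{-1/5}(1+F_n(h))$ with probability at most $2\exp(-cn^{1/10}/\log^2n)$. Apply the Borel--Cantelli lemma to a $1/n$-net of the ball, which has polynomially many points. The claim follows because all three functions have Lipschitz constants $O(\sqrt n)$ almost surely, and the term involving $\Gamma$ is at most $b|\Gamma|$.
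\end{proof}

The next lemma is the Gaussian case of the uniqueness of monotone couplings; the duality argument is that of Knott and Smith \cite{KS}.

\begin{lemma}\label{rigid}
Let $F$ be convex and lower semicontinuous, with $F\ge0=F(0)$. Suppose that $z_0+Z\in\partial F(t_0+\zeta)$ almost surely, where $z_0,t_0$ are constants, $Z\sim\N_k(0,\Sigma_0)$ and $\zeta\sim\N_k(0,V)$. Then $F=F_H$.
\end{lemma}

\begin{proof}
Let $f(h)=F(t_0+h)-\ip{z_0}h$, with conjugate $f^*$. Then $f(\zeta)+f^*(Z)=\ip Z\zeta$. Both $f$ and $f^*$ have affine minorants, so both terms are integrable. Since $H\zeta$ has the law of $Z$,
\[
\E\{f(\zeta)+f^*(H\zeta)\}=\E\ip Z\zeta\le\tfrac12\E(\zeta^TH\zeta+Z^TH^{-1}Z)=\E\ip{H\zeta}\zeta.
\]
Thus Fenchel's inequality is almost surely an equality, and $Hh\in\partial f(h)$ for almost every $h$. It follows that $F$ is finite and $F-F_H$ is affine. Since $F\ge0=F(0)$, the difference vanishes.
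\end{proof}

For the $\ell_p$-norm, differentiation gives, whenever $W(y)<\infty$,
\begin{align}
\nabla^2\rho(y)&=(p-1)\rho(y)^{1-2p}\sum_{i<j}|y_iy_j|^{p-2}(y_je_i-y_ie_j)(y_je_i-y_ie_j)^T,\label{hess}\\
\tr\nabla^2\rho(y)&=(p-1)\rho(y)^{1-p}\sum_j|y_j|^{p-2}\{1-|y_j|^p/\rho(y)^p\}.\label{trace}
\end{align}
The gradient is locally absolutely continuous on every line parallel to a coordinate axis that misses the origin. Since $k\ge2$, the measure $D^2\rho$ has no singular part.

\begin{lemma}\label{compact}
Let $\rho=\|\cdot\|_p$ with $1<p<\infty$. Suppose that each $f_n$ is a constant plus a finite positive combination of translates of $\rho$, and that $f_n\to F_H$ locally uniformly. Then $\nabla^2f_n\to H$ in $L^1(B)$ for every ball $B$.
\end{lemma}

\begin{proof}
We first show that the family
\[
\mathcal K=\Big\{\nabla^2\rho(y+\cdot)\Big/\int_B\tr\nabla^2\rho(y+h)\,dh:\ y\in\R^k\Big\}
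\]
is relatively compact in $L^1(B)$. Along a bounded sequence of points $y$, this follows from continuity of translation in $L^1$ and positivity of the denominator.

Suppose that $|y|\to\infty$, so that $\rho(y+h)/\rho(y)\to1$ uniformly on $B$. Put $b_i=1+|y_i|$. Pass to a subsequence along which each $y_i$ converges in $[-\infty,\infty]$ and each vector $(b_i,b_j)/(b_i^2+b_j^2)^{1/2}$ converges. Then $(y_i+h_i)/b_i$ tends to a nonzero affine function $a_i(h_i)$. Also $|(y_i+h_i)/b_i|^{p-2}\to|a_i(h_i)|^{p-2}$ in $L^1_{\rm loc}(\R)$, because $p-2>-1$. Divide the $(i,j)$ term of \eqref{hess}, evaluated at $y+h$, by
\[
\gamma_{ij}=(p-1)\rho(y)^{1-2p}(b_ib_j)^{p-2}(b_i^2+b_j^2).
\]
The quotient converges in $L^1(B)$ to a nonzero function with positive semidefinite values. Along a further subsequence the ratios $\gamma_{ij}/\sum\gamma_{ij}$ converge. Hence $\nabla^2\rho(y+\cdot)/\sum\gamma_{ij}$ has a nonzero limit in $L^1(B)$, which proves relative compactness.

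Now $\nabla^2f_n\to H$ in the sense of distributions, and $\tr\nabla^2f_n\ge0$. So the numbers $\int_B\tr\nabla^2f_n$ are bounded. The function $\nabla^2f_n$ is this number times an element of the convex hull of $\mathcal K$, which is relatively compact by Mazur's theorem. Thus $(\nabla^2f_n)$ is relatively compact in $L^1(B)$, and $H$ is its only limit point.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The implications (v)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate. In the last step we use Theorem \ref{quant}(b), whose proof does not depend on the present theorem.

\begin{proof}[Proof that {\upshape(i)} implies {\upshape(ii)} and {\upshape(iii)}]
By (F1) and Lemma \ref{conc}, both $\hat F_n$ and $\tilde F_n$ tend to $F_H$ locally uniformly, almost surely. The convexity argument of \cite{HP} and \eqref{foc} give
\[
\hat h_n=H^{-1}Z_n+o_P(1),\qquad \tilde h_n-\hat h_n=H^{-1}Z_n'+o_P(1).
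\]
This proves (ii) and (iii). It also shows that
\begin{equation}\label{fn}
f_n(h):=\frac{\sqrt n}{r_n}\{\Mn(\hat\theta_n+r_nh)-\Mn(\hat\theta_n)\}=\hat F_n(\hat h_n+h)-\hat F_n(\hat h_n)-\ip{Z_n}h\to F_H(h)
\end{equation}
locally uniformly, in probability.

Suppose now that $M$ is $C^2$ near $0$ and $r_n=n^{-1/2}$. By the law of the iterated logarithm and the inverse function theorem, almost surely for large $n$ there is $b_n=O(\sqrt{\log\log n})$ with $\nabla F_n(b_n)=Z_n$. Taylor's formula gives
\[
F_n(b_n+h)-F_n(b_n)-\ip{Z_n}h\to F_H(h)
\]
locally uniformly. Since $F_n=O(\log^4n)$ on the ball of Lemma \ref{conc}, the same holds for $\hat F_n$ and $\tilde F_n$. Hence, for almost every data sequence, $\hat h_n-b_n\to0$, and $\tilde h_n-b_n-H^{-1}Z_n'\to0$ in conditional probability. So (iii) and \eqref{fn} hold almost surely.
\end{proof}

\begin{proof}[Proof that each of {\upshape(ii)} and {\upshape(iv)} implies {\upshape(i)}]
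By (F1), it suffices to show that every subsequential epi-limit $F$ of $F_n$ equals $F_H$. We have $F\ge0=F(0)$. By Lemma \ref{conc}, $\hat F_n$ and $\tilde F_n$ almost surely epi-converge to $F$ along the same subsequence. By (F1), each of the pairs $(Z_n,\hat h_n)$ and $(Z_n+Z_n',\tilde h_n)$ eventually avoids any given compact set disjoint from the closed set $\{(y,h):y\in\partial F(h)\}$.

Under (ii), take a weak limit point $(Z,\zeta)$ of $(Z_n,\hat h_n)$. The portmanteau theorem gives $Z\in\partial F(\zeta)$ almost surely, and Lemma \ref{rigid} applies.

Under (iv), let $r_n'$ be a median of the unconditional law of $|\theta(P)|$. Assume first that $r_n'=O(r_n)$, and put $t_n=T_n/r_n$. Along a further subsequence,
\[
(Z_n,t_n,Z_n',\tilde h_n-t_n)\rightsquigarrow(Z_0,t,Z,\zeta),
\]
where $t$ takes values in the one-point compactification of $\R^k$. Since $\tilde h_n$ lies in a fixed ball with probability at least $1/2$ and $\tilde h_n-t_n$ is tight, $t$ is finite with positive probability. On that event, $Z_0+Z\in\partial F(t+\zeta)$ almost surely. The conditional laws of $Z_n'$ and of $\tilde h_n-t_n$ given the data have nonrandom limits. Therefore each of $Z$ and $\zeta$ is independent of $(Z_0,t)$. Conditioning on $(Z_0,t)$, we obtain finite constants $z_0,t_0$ and a coupling of the laws of $Z$ and $\zeta$ under which
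\begin{equation}\label{couple}
z_0+Z\in\partial F(t_0+\zeta)\quad\text{almost surely}.
\end{equation}
Lemma \ref{rigid} gives $F=F_H$.

It remains to exclude that $r_n/r_n'\to0$ along a subsequence. In that case repeat the construction with $r_n'$ in place of $r_n$, including the choice of an epi-limit $F$. We obtain \eqref{couple} with $\zeta=0$. Since $\Sigma_0$ is nonsingular, $\partial F(t_0)=\R^k$. Hence $F=\infty$ off $t_0$, and so $t_0=0$. Then $\min_{|h|=1/2}\tilde F_n(h)\to\infty$ almost surely. As $Z_n+Z_n'$ is tight, convexity gives $\Pr(|\theta(P)|\le r_n'/2)\to1$. This contradicts the definition of $r_n'$.
\end{proof}

\begin{proof}[Proof that {\upshape(i)} implies {\upshape(v)}]
Let the norm first be arbitrary. By Theorem \ref{quant}(b), we may replace $\Pi_n$ by $\Lambda_{n,\Sigma_0}$. On $\{\|Z\|_*<\sqrt n\}$, the vector $r_n^{-1}(\hat Q_n(Z/\sqrt n)-\hat\theta_n)$ is the almost surely unique $h$ with $Z\in\partial f_n(h)$. By (F2), the absolutely continuous part of its law has density $\phi_{\Sigma_0}(\nabla f_n)\det\nabla^2f_n$.

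The convergence \eqref{fn} implies $\nabla f_n(h)\to Hh$, and $\phi_{\Sigma_0}(Hh)\det H=\phi_V(h)$. One minus the total variation distance is the integral of the minimum of the two densities. Dominated convergence therefore yields
\begin{equation}\label{formula}
\TV\big(\Pi_n,\N_k(\hat\theta_n,r_n^2V)\big)=\int\Big(1-\frac{\det\nabla^2f_n(h)}{\det H}\Big)_+\phi_V(h)\,dh+o(1).
\end{equation}
This holds almost surely if \eqref{fn} does. By passing to subsequences, it holds in probability in general. For the $\ell_p$-norm, $f_n(h)$ is a constant plus $n^{-1/2}\sum_i\rho(h+(\hat\theta_n-X_i)/r_n)$. Lemma \ref{compact} shows that the integral tends to zero in the same sense.
\end{proof}

\subsection{Proof of Corollary \ref{explicit}}

For (a), we show that
\begin{equation}\label{dom}
0\le\rho(y+t)-\rho(y)-\ip{\nabla\rho(y)}t\le C|t|^2W(y).
\end{equation}
We have $W(y)\ge c/\rho(y)$. If $\rho(t)\ge\rho(y)$, the middle term is at most $2\rho(t)\le2\rho(t)^2/\rho(y)$. Otherwise, concavity of $s\mapsto s^{1/p}$ bounds it by
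\[
p^{-1}\rho(y)^{1-p}\sum_j\big\{|y_j+t_j|^p-|y_j|^p-p|y_j|^{p-2}y_jt_j\big\}.
\]
The $j$th summand is at most $C|y_j|^{p-2}t_j^2$ if $p\le2$, and at most $C\rho(y)^{p-2}t_j^2$ if $p>2$. This proves \eqref{dom}. Dominated convergence gives (i) with $H=\dot\Psi_0$.

If $p=2$ and $y\ne0$, or if all $y_j\ne0$, then \eqref{hess} shows that the null space of $\nabla^2\rho(y)$ is spanned by $y$. When this applies almost surely, singularity of $\dot\Psi_0$ would confine $P_0$ to a line through $\theta_0$ and make $\Sigma_0$ singular. This proves sufficiency in (b) and nonsingularity in (c).

For necessity in (b), consider the nonnegative functions
\[
n\sum_j\{\rho(y+e_j/\sqrt n)+\rho(y-e_j/\sqrt n)-2\rho(y)\}.
\]
Under (i), their expectations at $y=\theta_0-X$ tend to $\tr H$. They tend to $\infty$ where $W(y)=\infty$, and to $\tr\nabla^2\rho(y)$ elsewhere. Keeping only the term of \eqref{trace} with the smallest $|y_j|$ gives $\tr\nabla^2\rho(y)\ge(p-1)W(y)/(2k)$ for $p\le2$. Fatou's lemma gives $P_0W(X-\theta_0)<\infty$.

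For (c), note that $|\nabla^2\rho|\le CW$. If $p\ge2$, then $W(y)\le C/|y|$. If $p<2$, then $W(y)\le\sum_{i\ne j}|y_i|^{1-p}|y_j|^{p-2}$, and $W(y)\le C\sum_j|y_j|^{p-2}$ away from the origin. In both cases the assumptions show that $P_0W(\theta-X)^{1+\epsilon}$ is bounded near $\theta_0$ for some $\epsilon>0$. By uniform integrability, $\theta\mapsto P_0\nabla^2\rho(\theta-X)$ is continuous there. By Fubini's theorem it is the distributional Hessian of $M$. So $M$ is $C^2$ near $\theta_0$, and Theorem \ref{main} applies. \qed

\subsection{Proof of Theorem \ref{quant}}

Since $\Pi_n$ and $\Lambda_{n,\Sigma}$ are probability measures, a lower bound for $\Pi_n$ is enough. We derive it from the coarea formula for the density of a minimum contrast estimator, as used by Skovgaard \cite{Sko} and Almudevar, Field and Robinson \cite{AFR}. The Hessian determinant in that formula can be bounded below in terms of the Jacobian of the inverse sample quantile map. It then disappears in a change of variables, so no control of curvature is needed. We begin with a local limit theorem.

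\begin{lemma}\label{llt}
Let $|s_i|\le L$ and $S=n^{-1}\sum_{i=1}^ns_is_i^T\succeq\lambda I$. Let the $U_i$ be independent standard gamma variables with shapes $1+\nu_i$, where the $\nu_i$ are nonnegative integers with sum $k$. For $n\ge n_0$, the vector $n^{-1/2}\sum(U_i-1)s_i$ has a continuous density $\pi_\nu$, and
\[
|\pi_\nu(y)-\phi_S(y)|\le Cn^{-1/2}e^{-|y|}.
\]
Here $n_0$ and $C$ depend only on $k$, $L$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $\zeta=a+\mathrm it$ with $|a|=1$, and put $\tau_i=n^{-1/2}\zeta^Ts_i$. The moment generating function is $\mathcal M(\zeta)=\prod_ie^{-\tau_i}(1-\tau_i)^{-1-\nu_i}$. For $|t|\le n^{1/6}$ we have $\log\mathcal M(\zeta)=\frac12\zeta^TS\zeta+O(|\zeta|^3/\sqrt n)$, so
\[
|\mathcal M(\zeta)-e^{\zeta^TS\zeta/2}|\le Cn^{-1/2}|\zeta|^3e^{-\lambda|t|^2/2}.
\]
For every $t$, concavity of $x\mapsto\log(1+x)$ gives
\[
|\mathcal M(\zeta)|\le\mathcal M(a)\prod_i\Big(1+\frac{\ip t{s_i}^2}{4n}\Big)^{-1/2}\le C\Big(1+\frac{L^2|t|^2}{4n}\Big)^{-n\lambda/(2L^2)}.
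\]
The last expression decreases in $n$, and it is at most $C|t|^{-k-3}$ for $n\ge n_0$. Hence $\int|\mathcal M(\zeta)-e^{\zeta^TS\zeta/2}|\,dt\le Cn^{-1/2}$. Fourier inversion gives the same bound for $e^{\ip ay}|\pi_\nu(y)-\phi_S(y)|$. Choose $a$ with $\ip ay=|y|$.
\end{proof}

Fix the data. For $\|z\|_*<\sqrt n$, call $(\theta,s_1,\dots,s_n)$ a \emph{configuration at $z$} if
\[
s_i\in\partial m_{X_i}(\theta),\qquad s_i=s_j\ \text{ whenever }X_i=X_j,\qquad \sum_is_i=\sqrt n\,z.
\]
Then $\theta$ minimizes $\Mn-\ip{z/\sqrt n}\cdot$. The matrix of the configuration is $S=n^{-1}\sum s_is_i^T$. Let $\underline\phi_\lambda(z)$ be the infimum of $\phi_S(z)1\{S\succ\lambda I\}$ over the configurations at $z$, and let it be zero for $\|z\|_*\ge\sqrt n$. Finally, let $D_n$ be the closure of the union of all nondegenerate segments on which every $m_{X_i}$ is constant. This set is empty for a strictly convex norm.

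\begin{lemma}\label{key}
For every norm, every data set and every Borel set $A$,
\[
\Pi_n(A)\ge\int1\{\hat Q_n(z/\sqrt n)\in A\setminus D_n\}\,\underline\phi_\lambda(z)\,dz-C\,\frac{1+|\alpha|}{\sqrt n},\qquad C=C(k,L,\lambda).
\]
\end{lemma}

\begin{proof}
Since $\phi_S(z)\le Ce^{-|z|}$ for $\lambda I\preceq S\preceq L^2I$, we may assume that $n\ge n_0$ and $n>k$. Condition on $\Gamma$.

\emph{Step 1: smoothing.} Convolve $m_{X_i}$ and $\int m_x\,\Gamma(dx)$ with $\phi_{\epsilon^2I}$, and call the results $m_i$ and $g$. This changes each function by $O(\epsilon)$ uniformly. The gradients $s_i=\nabla m_i$ satisfy $|s_i|\le L$, and $|\nabla g|\le L|\Gamma|$. The Hessians $A_i=\nabla^2m_i$ are positive definite, because $v^TD^2\rho\,v$ is a nonzero measure for each $v\ne0$. Consequently $z(\theta)=n^{-1/2}\sum s_i(\theta)$ is a diffeomorphism of $\R^k$ onto $\{\|z\|_*<\sqrt n\}$. Denote its inverse by $\theta_\epsilon(z)$.

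For $w\in(0,\infty)^n$, let $\vartheta_\epsilon(w)$ minimize $\sum w_im_i+g$. Its derivative in $w$ is $-K_w^{-1}B$, where $K_w=\sum w_iA_i+\nabla^2g$ and $B$ is the $k\times n$ matrix with columns $s_i$. Put $S=BB^T/n$. On the open set $\{\theta:S(\theta)\succ\lambda I\}$, the coarea formula shows that $\vartheta_\epsilon(G)$ has density
\begin{equation}\label{coarea}
\int_{\{w>0:\ Bw=-\nabla g\}}\det K_w\;e^{-\sum w_i}\,\frac{d\mathcal H^{n-k}(w)}{\sqrt{\det BB^T}},
\end{equation}
where all derivatives are evaluated at $\theta$.

\emph{Step 2: a lower bound for the density.} By the Cauchy--Binet formula,
\[
\det K_w\ge\det\sum_iw_iA_i=\sum_{\nu}c_\nu\prod_iw_i^{\nu_i},\qquad c_\nu\ge0,\qquad\sum_\nu c_\nu=\det\sum_iA_i,
\]
where $\nu$ ranges over the multi-indices in Lemma \ref{llt}. The function $\prod w_i^{\nu_i}e^{-w_i}$ is at least the joint density of the $U_i$. Integrating that density over the slices $\{Bw=y\}$, as in \eqref{coarea}, gives a version $\varphi(y)$ of the density of $\sum U_is_i$. The Pr\'ekopa--Leindler inequality gives $\varphi(y)^2\ge\varphi(y+t)\varphi(y-t)$. Letting $t\to0$ outside a null set shows that $\varphi$ is everywhere at least the continuous version.

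Thus \eqref{coarea} is at least $n^{-k/2}\sum_\nu c_\nu\pi_\nu(-z-n^{-1/2}\nabla g)$, where $z=z(\theta)$. By Lemma \ref{llt}, this is at least
\[
\det\Big(n^{-1/2}\sum_iA_i\Big)\Big\{\phi_S(z)-C\,\frac{1+|\Gamma|}{\sqrt n}\,e^{-|z|}\Big\}.
\]
Here we used the mean value theorem if $|\Gamma|\le\sqrt n$. Otherwise the bracket is negative for large $C$. The determinant is the Jacobian of $z(\theta)$. Hence, for continuous $\chi:\R^k\to[0,1]$,
\begin{equation}\label{smooth}
\E\{\chi(\vartheta_\epsilon(G))\mid\Gamma\}\ge\int\chi(\theta_\epsilon(z))\,\phi_S(z)1\{S\succ\lambda I\}\,dz-C\,\frac{1+|\Gamma|}{\sqrt n},
\end{equation}
where $S=S(\theta_\epsilon(z))$ and the integral is over $\|z\|_*<\sqrt n$.

\emph{Step 3: removing the smoothing.} Let $\chi$ vanish on $D_n$, and let $\epsilon\to0$. The conjugate of $\Mn$ is differentiable almost everywhere in its domain. So for almost every $z$ the sample quantile is unique, and $\theta_\epsilon(z)\to\hat Q_n(z/\sqrt n)$. Every limit point of the corresponding scores forms a configuration at $z$. By Fatou's lemma, the lower limit of the integral in \eqref{smooth} is at least $\int\chi(\hat Q_n(z/\sqrt n))\underline\phi_\lambda(z)\,dz$.

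The minimum value of the unsmoothed weighted criterion is a finite concave function of $w$. Each minimizer $\theta$ supplies the supergradient $(m_{X_i}(\theta))_{i\le n}$. For almost every $w$ this function is differentiable, so every $m_{X_i}$ is constant on the set of minimizers. That set is therefore a singleton or a subset of $D_n$. In either case $\chi(\vartheta_\epsilon(G))\to\chi(\theta(P))$ almost surely. Pass to the limit in \eqref{smooth} and average over $\Gamma$. Letting $\chi$ increase to the indicator of $A\setminus D_n$ proves the lemma for open $A$. Outer regularity of $\Pi_n$ gives the general case.
\end{proof}

Let $\lambda I\preceq\Sigma\preceq L^2I$, and let $\Delta_n(z)$ be the supremum of $|S-\Sigma|$ over the configurations at $z$. For $\|z\|_*<\sqrt n$,
\[
\underline\phi_{\lambda/2}(z)\ge\phi_\Sigma(z)-Ce^{-|z|}\Delta_n(z).
\]
This follows from the mean value theorem if $\Delta_n(z)<\lambda/2$, and is trivial for large $C$ otherwise. The remaining $z$ have Gaussian probability $O(n^{-1/2})$. So Lemma \ref{key} gives
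\begin{equation}\label{master}
\TV(\Pi_n,\Lambda_{n,\Sigma})\le C\,\frac{1+|\alpha|}{\sqrt n}+C\int_{\|z\|_*<\sqrt n}e^{-|z|}\Delta_n(z)\,dz+\Lambda_{n,\Sigma}(D_n).
\end{equation}

\begin{proof}[Proof of the upper bound in {\upshape(a)}]
Let $s\in\partial\rho(y)$ and $s'\in\partial\rho(y')$. Since $\ip sy=\|y\|_p$,
\[
\ip{s-s'}y=2\|y\|_p-\ip{s+s'}y\ge\|y\|_p(2-\|s+s'\|_q).
\]
Adding the corresponding inequality for $y'$ and using (F3), we get
\[
\ip{s-s'}{y-y'}\ge c\|y-y'\|_p\,|s-s'|^{\bar q}.
\]
Let $(\theta,s_1,\dots,s_n)$ be a configuration at $z$. If $\theta\ne\hat\theta_n$, apply this inequality to $y=\theta-X_i$ and $y'=\hat\theta_n-X_i$ and average over $i$. This gives
\[
c\,n^{-1}\sum_i|s_i-\hat s_i|^{\bar q}\le\|z\|_q/\sqrt n.
\]
If $\theta=\hat\theta_n$, only the scores of observations equal to $\theta$ can change, and they all change by the same vector. Then $n^{-1}\sum|s_i-\hat s_i|=|z|/\sqrt n$. In both cases $|S-\hat\Sigma_n|\le C(|z|/\sqrt n)^{1/\bar q}$. Since $D_n$ is empty, \eqref{master} proves \eqref{finite}.
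\end{proof}

\begin{proof}[Proof of optimality in {\upshape(a)}]
Let $k=2$. Keep the coordinate axes if $p\le2$, and rotate them by $\pi/4$ if $p>2$. The norm remains invariant under sign changes and interchange of the coordinates. Put $\sigma=\|e_1\|$, so that $\sigma^2>1/2$. Near $(\sigma,0)$, the dual unit circle is the curve $(\sigma-\eta(a),a)$, where $\eta(a)\sim c_1|a|^{\bar q}$ and $c_1>0$.

Let $n=4N$, $j=\lceil Nn^{-\kappa}\rceil$ and $b=\sigma j/N$. Place $N$ observations at each of $\pm e_1$, and $N\pm j$ observations at $\pm Te_2$. We first compute in the limit $T\to\infty$. The losses of the distant observations then converge to $\mp\sigma\theta_2$ in $C^1$ on compact sets.

For small $a_1,a_2>0$, there is a point $\theta$ in the open upper half-plane at which the observations $-e_1$ and $e_1$ have scores
\[
(\sigma-\eta(a_1),a_1)\qquad\text{and}\qquad(-\sigma+\eta(a_2),a_2).
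\]
It is the intersection of the two rays on which these scores are constant. The limiting criterion is strictly convex near $\theta$. So $\theta$ is its unique quantile with index $z/\sqrt n$, where
\[
z=\tfrac14\sqrt n\,\big(\eta(a_2)-\eta(a_1),\ a_1+a_2-2b\big).
\]
Take $a_{1,2}=b(1\pm\tau)+2z_2/\sqrt n$, with $\tau\in[1/4,1/2]$ and $z_2\in[-2,-1]$. As $n\to\infty$,
\[
z_1\to\tfrac14c_1\sigma^{\bar q}\{(1-\tau)^{\bar q}-(1+\tau)^{\bar q}\}
\]
uniformly. By the intermediate value theorem, for large $n$ these $z$ cover a fixed compact rectangle $E\subset(-\infty,0)^2$ of positive area. Uniformly on $E$, the matrix of the configuration is
\[
S=\tfrac12\sigma^2I+\tfrac12\sigma b\tau(e_1e_2^T+e_2e_1^T)+o(b).
\]
At $z=0$ we have $a_1=a_2=b$, so $\hat\Sigma_n=\frac12\sigma^2I+o(b)$. Since $z_1z_2>0$ on $E$, it follows that $\phi_S(z)-\phi_{\hat\Sigma_n}(z)\ge c_2b$ there.

For fixed $n$, the quantiles and their scores converge to these limits as $T\to\infty$, uniformly on $E\cup\{0\}$. Choose $T$ so large that the last inequality holds with $c_2/2$, all these matrices exceed $I/5$, and $A=\hat Q_n(E/\sqrt n)$ contains no observation. Then $\Mn$ is differentiable on $A$, so $\hat Q_n(z/\sqrt n)\in A$ exactly when $z\in E$. Lemma \ref{key} gives
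\[
\Pi_n(A)-\Lambda_{n,\hat\Sigma_n}(A)\ge c_3n^{-\kappa}-C(1+|\alpha|)n^{-1/2},
\]
and $\kappa<1/2$.
\end{proof}

\begin{proof}[Proof of {\upshape(b)}]
Recall that $\theta_0=0$. Define
\[
\omega_\delta(x)=\sup\{|s-\psi(x)|:s\in\partial m_x(\theta),\ |\theta|\le\delta\},\qquad\omega_\delta'(x)=\omega_\delta(x)1\{x\ne0\}.
\]
By C2 and dominated convergence, $P_0\omega_\delta'\to0$ as $\delta\to0$. Almost surely $\Mn\to M$ locally uniformly. By C1, for every $z$ and $\delta$, all configurations at $z$ eventually satisfy $|\theta|\le\delta$. The observations equal to $0$ share one score, so for these configurations
\[
n^{-1}\sum_i|s_i-\psi(X_i)|\le2\Pn\omega_\delta'+|z|/\sqrt n+|\Pn\psi|.
\]
With $\Sigma=\Sigma_0$, it follows that almost surely $\Delta_n(z)\to0$ for every $z$. So the integral in \eqref{master} tends to zero. The case $z=0$ gives $\hat\Sigma_n\to\Sigma_0$.

Suppose that $D_n$ meets the open ball of radius $\delta$ about $0$. Then at some point of that ball, all subgradients of all the $m_{X_i}$ are orthogonal to one unit vector $v$. As above, $\Pn|\ip v\psi|\le2\Pn\omega_\delta'+|\Pn\psi|$. For small $\delta$ and large $n$, this contradicts $\Pn\psi\psi^T\to\Sigma_0\succ0$. Thus $D_n$ eventually avoids a fixed ball, and $\Lambda_{n,\Sigma_0}(D_n)\to0$. This proves the convergence.

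For the $\ell_p$-norm, C2 is automatic. If there were a second median $\theta_1$, then almost every $m_x$ would be affine on $[0,\theta_1]$. By strict convexity of the norm, $P_0$ would be concentrated on the line through $0$ and $\theta_1$, and $\Sigma_0$ would have rank at most one. So C1 holds as well.

Finally, assume (i). If $r_n\ge\delta$, then $F_n(h)\ge\sqrt n\,M(\delta h)/\delta$ by convexity. Since $M$ is coercive, this forces $r_n\to0$. A second median $\theta_1$ would then give $F_n(\theta_1)=0$ for large $n$, so C1 holds. Each $R_x$ is convex and nonnegative, and hence
\begin{equation}\label{omega}
\omega_\delta(x)\le\delta^{-1}\max_{|\theta|\le2\delta}R_x(\theta)\le\delta^{-1}\sum_j\{R_x(2k\delta e_j)+R_x(-2k\delta e_j)\}.
\end{equation}
Thus $P_0\omega_{r_n}=O(n^{-1/2})$, which implies C2.
\end{proof}

\begin{proof}[Proof of {\upshape(c)}]
Now $M(\theta)$ is of exact order $|\theta|^2$ near $0$, so \eqref{omega} gives $P_0\omega_\delta\le C\delta$. By Lemma \ref{conc}, eventually $\hat F_n(h)\ge c|h|^2-1$ for $|h|\le\log^2n$. For a configuration at $z$, the point $\sqrt n\,\theta$ minimizes $\hat F_n-\ip{Z_n+z}\cdot$. Fix $K\ge1$. On $\{|Z_n|\le K\}$, for $|z|\le\log n$ and large $n$, convexity gives $|\theta|\le\delta(z):=C(K+|z|)/\sqrt n$. Therefore
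\[
\Delta_n(z)\le|\Pn\psi\psi^T-\Sigma_0|+2L\,\Pn\omega_{\delta(z)}.
\]
The right side has expectation at most $C(K+|z|)/\sqrt n$. The set $\{|z|>\log n\}$ contributes $o(n^{-1/2})$ to the integral in \eqref{master}. Since $D_n$ eventually avoids a fixed ball, we also have $\Lambda_{n,\Sigma_0}(D_n)\le\Pr(|Z|>\log n)$ on this event. Markov's inequality and tightness of $Z_n$ complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{norms}}

For (a), note that (v) implies (i) by Theorem \ref{main}. So we may assume (i) and use \eqref{formula}. The function in the statement is $\nabla^2\hat F_n$, and $\nabla^2f_n=\nabla^2\hat F_n(\hat h_n+\cdot)$ with $\hat h_n$ tight. Hence the stated condition is equivalent to the same condition for $\nabla^2f_n$. By \eqref{formula}, it implies (v).

Conversely, assume (v), and pass to a subsequence along which (v) and \eqref{fn} hold almost surely. Let $a_n(h)$ and $g_n(h)$ be the arithmetic and geometric means of the eigenvalues of $H^{-1/2}\nabla^2f_n(h)H^{-1/2}$. By \eqref{formula}, $(1-g_n)_+\to0$ in $L^1(B)$ for every ball $B$. The measures $D^2f_n$ converge vaguely to $H\,dh$ and dominate their absolutely continuous parts. Thus $\limsup\int_B(a_n-1)\le0$. Since $a_n\ge g_n$, both means tend to $1$ in measure. This forces all the eigenvalues to tend to $1$ in measure.

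For (b), homogeneity gives $D^2\rho(tA)=t^{k-1}D^2\rho(A)$. So $(1+|y|)^{-k}$ is integrable with respect to $D^2\rho$. By dominated convergence, $D^2M=p_0*D^2\rho$ is a continuous function, equal to $H$ at $\theta_0$. Suppose that $v^THv=0$ or $v^T\Sigma_0v=0$. Positivity of $p_0$ near $\theta_0$ and homogeneity would make $\rho$ affine in the direction $v$, so $v=0$. Thus $H$ and $\Sigma_0$ are positive definite, and (i)--(iv) hold.

For fixed $h$, we have $\nabla^2\hat F_n(h)=\Pn\nabla^2\rho(\theta_0+h/\sqrt n-X)$. The densities of the arguments are bounded by $C(1+|y|)^{-k}$ and converge pointwise. So the summands are uniformly integrable, and their means tend to $\dot\Psi_0$. By the weak law of large numbers and Fubini's theorem, $\nabla^2\hat F_n\to\dot\Psi_0$ in measure on bounded sets, in probability. The same holds for $\nabla^2f_n$. Since $\dot\Psi_0\preceq H$, formula \eqref{formula} gives the limit. \qed

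\subsection{Proof of Theorem \ref{jointthm}}

The proof of the equivalence of (i)--(iv), and of the almost sure version of (iii), used only that the loss is convex and Lipschitz and that the criteria are coercive. All of this holds for \eqref{joint}.

In Lemma \ref{key}, the smoothed Hessians are now block diagonal and remain positive definite. The range of $z$ becomes $\{z:\|u_l+z_l/\sqrt n\|_*<1\text{ for all }l\}$, which contains a ball about $0$ of radius $c\sqrt n$. So \eqref{master} holds in dimension $kJ$. Under (i), inequality \eqref{omega}, with $kJ$ in place of $k$, gives $P_0\omega_\delta\to0$. The proof of Theorem \ref{quant}(b) then applies with $\omega_\delta$ in place of $\omega_\delta'$, and no observation needs separate treatment. This yields \eqref{formula}. Finally, $f_n$ is a sum of functions of the separate blocks. Applying Lemma \ref{compact} to each of them, after absorbing its linear term, gives (v); an affine term does not affect the proof of that lemma. \qed

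\end{document}
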